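\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\newtheorem*{thc}{Theorem C}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\makeatletter\let\c@subsection\c@thm\makeatother
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\holim}{\operatorname{holim}}

\begin{document}
\title[Finite approximations to loop spaces]{Finite approximations to loop spaces,\\ and McGibbon's question on phantom maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the suspended loop space of a simply connected finite complex $X$ has arbitrarily highly connected maps to finite complexes. It follows that there is a rational equivalence from $\Omega X$ to a product of odd spheres and their loop spaces, with no primes inverted, and that every phantom map from $\Omega X$ to a target of finite type is null. This answers a question of McGibbon. We also show that $\Omega X$ is determined by its Postnikov sections. The results on finite approximation and phantom maps extend to free loop spaces and other homotopy pullbacks.
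\end{abstract}
\maketitle

\section{Introduction}

The loop space of a simply connected finite complex $X$ has the rational homotopy type of a product
\[
\Pi=\prod_{\alpha}S^{2m_\alpha-1}\times\prod_{\beta}\Omega S^{2n_\beta+1}.
\]
It is classical that a rational equivalence $\Pi\to\Omega X$ can be obtained by multiplying together maps representing a basis of the rational homotopy groups. Maps in the opposite direction are harder to find, since $\Omega X$ has infinitely many cells and each may contribute a torsion obstruction. McGibbon asked (see \cite[\S 9]{Mc} and \cite{I1}):

\medskip
Is there always a rational equivalence $\Omega X\to\Pi$? Or can there be an essential phantom map from $\Omega X$ to a target of finite type?
\medskip

By the work of McGibbon and Roitberg \cite{MR}, exactly one of these alternatives holds for each $X$. The first holds whenever $\Sigma\Omega X$ is a wedge of finite complexes, but such a splitting need not exist, even stably: $\Omega Sp(2)$ is a counterexample \cite{Ho}. See \cite{GM} for the relation between splittings and phantom maps.

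When $\pi_*X\otimes\Q$ is finite dimensional, McGibbon and Wilkerson \cite{MW} showed that $\Omega X$ is equivalent to $\Pi$ at almost all primes. Similar decompositions are known for other families, such as moment-angle complexes \cite{SV}; see also \cite{An2}. They cannot exist in general, because $H_*(\Omega X;\Z)$ may have torsion of all orders \cite{An1}. The closest earlier work is that of Iriye (\cite{I1}, continued in \cite{I2}). He constructed a rational equivalence $\Omega X\to\Pi$ when $\pi_*X\otimes\Q$ is finite dimensional, and for arbitrary $X$ after localization at a single prime. As far as we know, the general integral question has remained open. We prove:

\begin{tha}
Let $X$ be a simply connected finite complex. Then there is a rational equivalence from $\Omega X$ to a product of odd spheres and loop spaces of odd spheres, and every phantom map from $\Omega X$ to a target of finite type is null-homotopic.
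\end{tha}

\noindent (See Theorems \ref{trat} and \ref{tph}.) This is deduced from a stronger statement, in which nothing is rationalized:

\begin{thb}
Let $Q$ be the homotopy pullback of a diagram $A\to B\leftarrow C$ of connected finite complexes, with $B$ simply connected. For every $n$ there is an $n$-connected map from $\Sigma Q$ to a finite complex.
\end{thb}

\noindent (See Theorem \ref{tpb}.) Thus any map from $\Sigma Q$ to a space with finitely many non-zero homotopy groups factors through a finite complex. Besides $\Omega X$, this applies to the free loop space of $X$, and to the homotopy fiber of any map from a connected finite complex to $X$. The assertion about phantom maps holds for all these spaces.

Our approach resembles the one used by Blanc \cite{Bl} to realize unstable coalgebras. One first fixes a resolution whose layers are Eilenberg--Mac~Lane objects, then realizes it one stage at a time, and only at the end returns to the object being resolved. Here the resolution is the Postnikov tower of a fibration with section over $B$, and the realizations we want are fibrations with \emph{finite} fiber. The obstructions which arise vanish for dimension reasons, provided the preceding stage has been realized through a large enough range. We use none of the theorems of \cite{Bl}.

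As in \cite{Bl}, there is an accompanying uniqueness problem, which is governed by difference classes in cohomology. Gray \cite{Gr} showed that an infinite complex need not be determined by its Postnikov sections, and the phenomenon was studied systematically in \cite{W,MM}. It does not occur for our spaces:

\begin{thc}
Let $Y$ be $\Omega X$ or $\Sigma Q$, with $X$ and $Q$ as above. Any connected CW complex with the same $n$-type as $Y$ for every $n$ is homotopy equivalent to $Y$.
\end{thc}

\noindent (See Theorem \ref{tsnt}.)

If $X$ is a connected finite complex whose higher homotopy groups are finitely generated, its universal cover is a finite complex up to homotopy. So Theorems A and C also apply to the components of $\Omega X$ in that case.

\subsection{Notation and conventions}
All spaces have the homotopy type of CW complexes, and a space is called \emph{finite} if it is equivalent to a finite complex. We write $[-,-]$ for pointed homotopy classes, $\Aut(T)$ for the group of pointed homotopy classes of self-equivalences of $T$, and $P_nT$ for its $n$-th Postnikov section. A map is \emph{$m$-connected} if its homotopy fibers are $(m-1)$-connected.

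A \emph{target of finite type} is a pointed connected space $T$ with $\pi_jT$ finitely generated for all $j\geq2$. A map out of a CW complex is \emph{phantom} if its restriction to every skeleton is null-homotopic. A \emph{rational equivalence} is a map inducing an isomorphism in rational homology; its source and target are not localized.

\subsection{Organization}
Section \ref{sex} describes the resolutions we use, and Section \ref{sreal} realizes them by fibrations with finite fiber. In Section \ref{sloop} we apply this to loop spaces and pullbacks. Section \ref{sdist} deals with phantom maps and with spaces of the same $n$-type.

\section{Resolutions of ex-spaces}\label{sex}

In this section and the next, $B$ is a fixed simply connected finite CW complex.

\begin{defn}
An \emph{ex-space} is a space $Y$ with maps $B\to Y\to B$, the \emph{section} and the \emph{projection}, whose composite is the identity. Maps of ex-spaces respect both. The \emph{fiber} of $Y$ is the homotopy fiber of its projection. A pointed space $L$ determines the \emph{constant} ex-space $c(L)=B\times L$, with fiber $L$.
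\end{defn}

Ex-spaces form a model category, with weak equivalences, fibrations and cofibrations defined on the underlying spaces. We make fibrant and cofibrant replacements without comment. Homotopy pushouts and pullbacks of ex-spaces are those of the underlying spaces.

\subsection{Standard facts}\label{sfacts}
We shall use the following repeatedly.
\begin{enumerate}
\item[(a)] Homotopy pushouts are preserved by homotopy pullback along any map. This is Mather's cube theorem \cite{Ma}.
\item[(b)] The $m$-connected maps are closed under composition, homotopy base change and homotopy cobase change. A map of pushout diagrams which is $m$-connected at each vertex induces an $m$-connected map of homotopy pushouts.
\item[(c)] A fibration with finite base and finite fiber has finite total space. This follows from (a), by induction on the cells of the base.
\end{enumerate}

\begin{lemma}\label{llift}
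Let $W$ be an ex-space such that $(W,B)$ is a relative CW complex of dimension at most $m$, and let $Z\to Y$ be an $m$-connected map of ex-spaces. Then every map of ex-spaces $W\to Y$ lifts to $Z$ up to homotopy.
\end{lemma}

\begin{proof}
We may assume that $Z\to Y$ is a fibration. The section of $Z$ is a lift over $B\subseteq W$. The obstruction to extending a lift over an $i$-cell lies in $\pi_{i-1}$ of a fiber of $Z\to Y$, which is trivial for $i\leq m$. The resulting lift respects the projections, since the projection of $Z$ factors through $Y$.
\end{proof}

\begin{defn}
Let $Y$ be an ex-space and $k:(Y,B)\to(K,*)$ a map to a pointed space. We write $\Fib(k)$ for the homotopy fiber of $k$, regarded as an ex-space over $Y$, with section given by constant paths. A homotopy from $k$ to $k'$ relative to $B$ induces an equivalence $\Fib(k)\simeq\Fib(k')$ of ex-spaces over $Y$.
\end{defn}

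\subsection{The Postnikov resolution}\label{spost}
Let $W$ be an ex-space with simply connected fiber $F$. The Moore--Postnikov factorization of its projection is a tower of ex-spaces
\[
W\to\dotsb\to W_n\to W_{n-1}\to\dotsb\to W_1=B,
\]
with sections induced by that of $W$. The fiber of $W_n$ is $P_nF$, and $W\to W_n$ is $(n+1)$-connected.

All these spaces are simply connected, so each stage is principal \cite[\S4.3]{Ha}. More precisely, if $W_n\to W_{n-1}$ is made into an inclusion, the fundamental class of the pair is represented by a map
\[
k_n:(W_{n-1},W_n)\to(K(\pi_nF,n+1),*),
\]
and the induced map from $W_n$ to the homotopy fiber of $k_n$ is an equivalence. Since the section lies in $W_n$, this is an equivalence of ex-spaces $W_n\simeq\Fib(k_n)$.

\section{Realizing resolutions}\label{sreal}

The fibers $P_nF$ in this resolution are usually infinite dimensional. We now show that each stage can nevertheless be realized, through any given range, by an ex-space with finite fiber. One cannot simply take a skeleton of $P_nF$, because the action of $\Omega B$ on the fiber raises dimension and does not preserve skeleta.

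\begin{defn}
An ex-space $Z$ is \emph{finite cellular} if it is equivalent to the last term of a finite sequence $B=Z_0,Z_1,\dotsc,Z_r$, in which each $Z_{i+1}$ is the homotopy pushout of a diagram of ex-spaces
\[
Z_i\longleftarrow c(S^{j})\longrightarrow c(D^{j+1}),\qquad j=j(i)\geq1.
\]
The right-hand map is the inclusion and the left-hand map is arbitrary. The dimensions $j(i)$ need not increase with $i$.

An ex-space $Y$ is \emph{finitely realizable} if for every $m$ there is an $m$-connected map of ex-spaces $Z\to Y$ with $Z$ finite cellular.
\end{defn}

By \S\ref{sfacts}(a), the fiber of a finite cellular ex-space is a finite complex.

\begin{lemma}\label{lpush}
Let $(L',L)$ be a pointed CW pair with finitely many cells in each dimension. Assume that $L$ is connected and that all cells of $L'$ not in $L$ have dimension at least $2$. If $Y$ is finitely realizable, then for any map of ex-spaces $c(L)\to Y$ the homotopy pushout $Y'$ of
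\[
Y\longleftarrow c(L)\longrightarrow c(L')
\]
is finitely realizable.
\end{lemma}

\begin{proof}
Fix $m\geq2$, and let $L_m$ and $L'_m$ be the $m$-skeleta. Choose an $(m+\dim B)$-connected map $Z\to Y$ with $Z$ finite cellular. Since $c(L_m)$ has dimension at most $m+\dim B$, Lemma \ref{llift} lifts $c(L_m)\to Y$ to $Z$. Let $Z'$ be the homotopy pushout of
\[
Z\longleftarrow c(L_m)\longrightarrow c(L'_m).
\]
This diagram maps to the given one by $m$-connected maps, so $Z'\to Y'$ is $m$-connected by \S\ref{sfacts}(b).

The complex $L'_m$ is obtained from the connected complex $L_m$ by attaching finitely many cells of dimension at least $2$. Up to an equivalence relative to $L_m$, their attaching maps may be taken to be pointed. Applying $c$ to these attachments shows that $Z'$ is finite cellular.
\end{proof}

The inductive step is the following. Describing a homotopy fiber cell by cell, as we do here, is familiar from the theory of cellular inequalities \cite{DF}. A stable counterpart is the cellularity of bounded modules in \cite[\S3]{DGI}.

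\begin{prop}\label{pfib}
Let $Y$ be a finitely realizable ex-space, and let $K=K(\pi,n+1)$ with $\pi$ finitely generated and $n\geq2$. For any map $k:(Y,B)\to(K,*)$, the ex-space $\Fib(k)$ is finitely realizable.
\end{prop}

\begin{proof}
If $Z\to Y$ is $m$-connected, so is its base change $\Fib(k|_Z)\to\Fib(k)$. It therefore suffices to treat the case where $Y$ is finite cellular, and we use induction on the number of cells.

Choose a CW model $L$ for $\Omega K=K(\pi,n)$ with one vertex, no $1$-cells, and finitely many cells in each dimension. If $Y=B$, then $k$ is constant and $\Fib(k)\simeq c(L)$. This is finitely realizable by Lemma \ref{lpush}, applied to the pair $(L,*)$.

Now let $Y$ be the homotopy pushout of $Y_0\leftarrow c(S^j)\to c(D^{j+1})$, where $j\geq1$ and the result is known for $Y_0$. By \S\ref{sfacts}(a), $\Fib(k)$ is the homotopy pushout of
\[
\Fib(k|_{Y_0})\longleftarrow\Fib(k|_{c(S^j)})\longrightarrow\Fib(k|_{c(D^{j+1})}).
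\]
The space $B\times D^{j+1}$ deformation retracts onto its section, on which $k$ is constant. Hence the restriction of $k$ to $c(D^{j+1})$ is null-homotopic relative to $B$. Such a null-homotopy identifies the right-hand map above, as a map of ex-spaces, with the inclusion
\[
c(S^j\times L)\longrightarrow c(D^{j+1}\times L).
\]
The space $S^j\times L$ is connected, and the relative cells have dimension at least $j+1\geq2$. So Lemma \ref{lpush} applies.
\end{proof}

\begin{thm}\label{tmain}
Let $W$ be an ex-space whose underlying space is finite and whose fiber is simply connected. For every $n$ there is an $n$-connected map of ex-spaces $W\to Z$, where $Z$ has finite fiber.
\end{thm}

\begin{proof}
Both $W$ and $B$ are simply connected finite complexes, so the homotopy groups of the fiber are finitely generated, by Serre's theorem. The first stage $W_1=B$ of the Postnikov resolution is finite cellular. By \S\ref{spost} and Proposition \ref{pfib}, every stage $W_n$ is finitely realizable.

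We may assume that $(W,B)$ is a finite relative CW complex. Choose $m\geq n+1$ no smaller than its dimension, and an $m$-connected map $Z\to W_n$ with $Z$ finite cellular. By Lemma \ref{llift}, the map $W\to W_n$ lifts to a map of ex-spaces $W\to Z$. Both $W\to W_n$ and $Z\to W_n$ induce isomorphisms on $\pi_i$ for $i\leq n$, so the lift does too.
\end{proof}

\begin{remark}
The section is essential. The path fibration over $S^3$ has finite total space, but its fiber $\Omega S^3$ has no $3$-connected map to a finite complex, because a generator of $H^2(\Omega S^3;\Q)$ is not nilpotent. The same example shows that the suspension cannot be omitted from Theorem B.
\end{remark}

\section{Loop spaces and pullbacks}\label{sloop}

From now on, $Q$ denotes the homotopy pullback of a diagram $A\to B\leftarrow C$ of connected finite complexes, with $B$ simply connected. Note that $Q$ is connected. We obtain $\Omega X$ by taking $B=X$ and $A=C=*$. We obtain the free loop space by taking both maps to be the diagonal $X\to X\times X$.

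\begin{thm}\label{tpb}
For every $n$ there is an $n$-connected map from $\Sigma Q$ to a finite complex.
\end{thm}

\begin{proof}
Let $W$ be the double mapping cylinder of $B\leftarrow A\to B$, with its evident projection to $B$, and with one of its ends as section. It is a finite complex. By \S\ref{sfacts}(a), its fiber is the unreduced suspension of the homotopy fiber of $A\to B$. That homotopy fiber is connected, so the fiber of $W$ is simply connected. Theorem \ref{tmain} provides an $n$-connected map $W\to Z$ over $B$, where $Z$ has finite fiber.

Taking homotopy pullbacks along $C\to B$ gives an $n$-connected map $W_C\to Z_C$. The space $Z_C$ is finite by \S\ref{sfacts}(c), and $W_C$ is the double mapping cylinder of $C\leftarrow Q\to C$ by \S\ref{sfacts}(a).

Attach a cone on $C$ to each end of $W_C$; the result is equivalent to $\Sigma Q$. Attach two cones to $Z_C$ along the corresponding maps $C\to W_C\to Z_C$; the result is a finite complex $K$. The induced map $\Sigma Q\to K$ is a homotopy cobase change of $W_C\to Z_C$, so it is $n$-connected.
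\end{proof}

In particular, each integral homology group of $Q$ is finitely generated.

\begin{prop}\label{psph}
For every $j\geq2$ and $u\in H^j(\Sigma Q;\Q)$, there is a map $g:\Sigma Q\to S^j$ which pulls the fundamental class $\iota$ back to $Nu$, for some integer $N>0$.
\end{prop}

\begin{proof}
Choose a $(2j+1)$-connected map $f:\Sigma Q\to K$ with $K$ a finite complex. It induces isomorphisms in cohomology through degree $2j$. Thus $u=f^*v$ for some $v\in H^j(K;\Q)$, and $v^2=0$ because products vanish in a suspension.

The rational sphere $S^j_\Q$ is $K(\Q,j)$ when $j$ is odd, and is the homotopy fiber of the cup square $K(\Q,j)\to K(\Q,2j)$ when $j$ is even. In both cases $v$ is induced by a map $K\to S^j_\Q$. But $S^j_\Q$ is also the telescope of the self-maps of $S^j$ of degrees $2,3,4,\dotsc$. Since $K$ is finite, the map factors through a finite stage of this telescope, which is equivalent to $S^j$. Composing with $f$ gives $g$.
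\end{proof}

\begin{thm}\label{trat}
For every simply connected finite complex $X$ there is a rational equivalence
\[
\Omega X\longrightarrow\Pi=\prod_{\alpha}S^{2m_\alpha-1}\times\prod_{\beta}\Omega S^{2n_\beta+1}.
\]
\end{thm}

\begin{proof}
By Hopf's theorem, $H^*(\Omega X;\Q)$ is a free graded-commutative algebra, with finitely many generators in each degree. Let $x$ be one of the generators, of degree $d\geq1$. Applying Proposition \ref{psph} to the suspension of $x$ and taking the adjoint, we get a map $\Omega X\to\Omega S^{d+1}$ which pulls the generator of $H^d$ back to a non-zero multiple of $x$.

If $d$ is even we keep this map. If $d$ is odd we compose it with the connecting map $\Omega S^{d+1}\to S^d$ of the unit tangent bundle of $S^{d+1}$, which has degree $\pm2$ on the bottom cell. In each case the rational cohomology of the target is free on one generator of degree $d$. The product of these maps, over all the generators $x$, therefore induces an isomorphism in rational cohomology.
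\end{proof}

Write $\Pi_n$ for the finite product of those factors of $\Pi$ which correspond to generators of degree at most $n$, and $f_n:\Omega X\to\Pi_n$ for the resulting map. We shall need the following fact in the next section.

\begin{lemma}\label{ldet}
Let $p$ be a prime, and let $\theta$ be a self-map of $(\Pi_n)_{(p)}$ which induces an automorphism of $\pi_k/\text{torsion}$ for every $k\leq n$. Then $\theta$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
The algebra $H^*(\Pi_n;\Q)$ is free graded-commutative. Its indecomposables lie in degrees $k\leq n$, where they are naturally dual to $\pi_k\Pi_n\otimes\Q$. So the determinant $\delta_k$ of $\theta^*$ on the indecomposables of degree $k$ is a unit of $\Z_{(p)}$.

Filter $H^i(\Pi_n;\Q)$ by word length. The associated graded space is a sum of tensor products of symmetric and exterior powers of the indecomposables. Hence the determinant of $\theta^*$ on $H^i(\Pi_n;\Q)$ is a product of powers of the $\delta_k$, and is a unit. Since $H_i(\Pi_n;\Z_{(p)})$ is free of finite rank, $\theta$ induces an isomorphism on it. A homology equivalence of simple spaces is a homotopy equivalence.
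\end{proof}

This already yields a version of the theorem of \cite{MW} which needs no hypothesis on the rational homotopy groups:

\begin{cor}
For each $n$, the space $(\Pi_n)_{(p)}$ is a retract of $(\Omega X)_{(p)}$ for all but finitely many primes $p$.
\end{cor}

\begin{proof}
Let $g_n:\Pi_n\to\Omega X$ be the restriction of the classical rational equivalence $\Pi\to\Omega X$. Then $f_ng_n$ has non-zero determinant on $\pi_k\Pi_n/\text{torsion}$ for each $k\leq n$. Lemma \ref{ldet} applies at every prime dividing none of these determinants.
\end{proof}

\section{Distinguishing between maps and between spaces}\label{sdist}

We now ask whether maps, or spaces, which agree at every finite stage must agree altogether. Two lifts of a map through one stage of a Postnikov tower differ by a cohomology class, and Proposition \ref{psph} shows that a multiple of each such class is realized by an actual map. The deductions we make from this are modeled on \cite{MR} and \cite{MM}; we give them in full.

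\begin{lemma}\label{lindex}
Let $T$ be a target of finite type, $\Lambda$ a subgroup of $[\Sigma Q,T]$, and $n\geq1$. Suppose that for $2\leq j\leq n$ there is a set $G_j$ of maps $\Sigma Q\to S^j$ such that:
\begin{enumerate}
\item[(i)] the classes $g^*\iota$, for $g\in G_j$, span $H^j(\Sigma Q;\Q)$;
\item[(ii)] for all $g\in G_j$ and $\alpha\in\pi_jT$, some positive power of $\alpha\circ g$ in the group $[\Sigma Q,T]$ lies in $\Lambda$.
\end{enumerate}
Then the group $[\Sigma Q,P_nT]$ is finitely generated, and the image of $\Lambda$ in it has finite index.
\end{lemma}

\begin{proof}
Let $\Gamma_j=[\Sigma Q,P_jT]$, and let $I_j\subseteq\Gamma_j$ be the image of $\Lambda$. The group $\Gamma_1$ is trivial, since $\Sigma Q$ is simply connected. For $j\geq2$ there is an exact sequence of groups
\[
H^j(\Sigma Q;\pi_jT)\longrightarrow\Gamma_j\longrightarrow\Gamma_{j-1}.
\]
The first term is finitely generated abelian. By induction $\Gamma_j$ is polycyclic, hence finitely generated.

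Let $N_j$ be the kernel of $\Gamma_j\to\Gamma_{j-1}$. Regard $\alpha\in\pi_jT$ as an element of $H^j(S^j;\pi_jT)$. Then $g^*\alpha$ maps to the class of $\alpha\circ g$ in $\Gamma_j$. By (i), the classes $g^*\alpha$ span $H^j(\Sigma Q;\pi_jT)\otimes\Q$. So by (ii), $N_j\cap I_j$ has finite index in $N_j$. Since $I_j$ maps onto $I_{j-1}$, we have
\[
[\Gamma_j:I_j]\leq[\Gamma_{j-1}:I_{j-1}]\cdot[N_j:N_j\cap I_j],
\]
and the lemma follows by induction on $j$.
\end{proof}

\begin{thm}\label{tph}
Every phantom map from $Q$ to a target of finite type is null-homotopic.
\end{thm}

\begin{proof}
Let $T$ be such a target, and put $\Gamma_n=[\Sigma Q,P_nT]$. A phantom map $Q\to T$ becomes null in every $P_nT$.By \cite[IX, \S3]{BK}, there is an exact sequence of pointed sets
\[
*\to\lim\nolimits^1_n\Gamma_n\to[Q,T]\to\lim\nolimits_n[Q,P_nT]\to *,
\]
so it suffices to show that the $\lim^1$ term is trivial.

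By Proposition \ref{psph}, Lemma \ref{lindex} applies with $\Lambda=[\Sigma Q,T]$. For fixed $n$, the images of $\Gamma_m\to\Gamma_n$, for $m\geq n$, thus form a decreasing sequence of subgroups, all containing one subgroup of finite index. This sequence must stabilize. So the tower $(\Gamma_n)$ satisfies the Mittag-Leffler condition, which implies that its $\lim^1$ is trivial (see \cite[\S4]{Mc}).
\end{proof}

Together with Theorem \ref{trat}, this proves Theorem A.

\begin{remark}
It would not be enough to assume that $X$ has finite type and finite Lusternik--Schnirelmann category. Gray's essential phantom map $\mathbb CP^\infty\to S^3$ (see \cite{Gr}) extends, by means of the group structure on $S^3$, to an essential phantom map $\Omega\Sigma\mathbb CP^\infty\to S^3$.
\end{remark}

To compare spaces, we must produce self-maps which are equivalences in all degrees at once.

\begin{prop}\label{paut}
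Let $Y$ be either $\Sigma Q$, or $\Omega X$ for a simply connected finite complex $X$. For every $n\geq1$, the image of $\Aut(Y)\to\Aut(P_nY)$ has finite index.
\end{prop}

\begin{proof}
In both cases $[Y,Y]$ and $\Gamma=[Y,P_nY]$ are groups, which we write multiplicatively. Let $\rho\in\Gamma$ be the class of the natural map $Y\to P_nY$.

\smallskip
\emph{Step 1.} We choose a subgroup $\Lambda\subseteq[Y,Y]$ whose image in $\Gamma$ has finite index.

If $Y=\Sigma Q$, let $\Lambda$ consist of the maps which induce zero on $H_k(Y;\Z)$ for all $k>n$. It contains every map which factors through a sphere of dimension at most $n$, so Lemma \ref{lindex} applies, by Proposition \ref{psph}.

If $Y=\Omega X$, let $\Lambda$ consist of the composites $hf_n$, where $h:\Pi_n\to Y$ satisfies $h_*(\pi_k\Pi_n)\subseteq2\pi_kY$ for all $k$. This is a subgroup, because the pointwise product of maps into $Y$ induces the sum on homotopy groups. For the same reason, it contains the pointwise square of every map which factors through $f_n$. Now identify $[Y,Y]$ with $[\Sigma Y,X]$, and $\Gamma$ with $[\Sigma Y,P_{n+1}X]$. By James' splitting, $\Sigma\Pi_n$ is a wedge of spheres. Also, $\Sigma f_n$ induces isomorphisms in rational cohomology through degree $n+1$. So Lemma \ref{lindex} applies with $T=X$ and $n+1$ in place of $n$, where $G_j$ is the set of maps $\Sigma Y\to S^j$ which factor through $\Sigma f_n$.

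In both cases we also learn that $\Gamma$ is finitely generated.

\smallskip
\emph{Step 2.} The image of $\Lambda$ therefore contains a characteristic subgroup $\Gamma'\subseteq\Gamma$ of finite index. The group $\Aut(P_nY)$ acts on $\Gamma\cong[P_nY,P_nY]$ by group automorphisms: by postcomposition if $Y=\Sigma Q$, and by precomposition if $Y=\Omega X$. In either case $\phi$ carries $\rho$ to $\phi\circ\rho$.

The elements $\phi$ acting trivially on the finite group $\Gamma/\Gamma'$ form a subgroup of finite index in $\Aut(P_nY)$. For each of them $\phi\circ\rho\in\rho\cdot\Gamma'$, so that
\[
\phi=P_n\psi,\qquad\text{where }\psi=\Id_Y\cdot\lambda\text{ for some }\lambda\in\Lambda.
\]
It remains to show that $\psi$ is a homotopy equivalence.

\smallskip
\emph{Step 3.} Suppose $Y=\Sigma Q$. Then $\psi$ induces an isomorphism on $H_k$ for $k\leq n$, because $P_n\psi$ is an equivalence. For $k>n$ it induces $1+\lambda_*=1$. Since $Y$ is simply connected, $\psi$ is an equivalence.

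Suppose $Y=\Omega X$, and write $\lambda=hf$, with $f=f_n$ and $h$ as in Step 1. On each of the finitely generated abelian groups $\pi_kY$ we have $\psi_*=1+h_*f_*$. It suffices to show that this is invertible after localization at each prime $p$.

For $p=2$, note that $\psi_*$ is the identity modulo $2$. By Nakayama's lemma it is surjective on $\pi_kY\otimes\Z_{(2)}$, and hence bijective.

For odd $p$, the space $(\Pi_n)_{(p)}$ is an $H$-space by \cite{Ad}. The pointwise product $\theta$ of its identity map with $fh$ induces $1+f_*h_*$ on homotopy groups. Recall that for homomorphisms $a$ and $b$ in opposite directions, $1+ab$ is invertible if and only if $1+ba$ is. Since $1+h_*f_*$ is invertible in degrees $k\leq n$, so is $\theta_*$. By Lemma \ref{ldet}, $\theta$ is then an equivalence. So $1+f_*h_*$ is $p$-locally invertible in every degree, and therefore so is $1+h_*f_*$.
\end{proof}

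\begin{thm}\label{tsnt}
Let $Y$ be as in Proposition \ref{paut}, and let $T$ be a connected CW complex with $P_nT\simeq P_nY$ for all $n$. Then $T\simeq Y$.
\end{thm}

\begin{proof}
Let $E_n$ be the set of pointed homotopy classes of equivalences $P_nT\to P_nY$. It is non-empty, and $\Aut(P_nY)$ acts transitively on it. By Proposition \ref{paut}, the sets of $\Aut(Y)$-orbits in the $E_n$ form a tower of non-empty finite sets. We can therefore choose a compatible sequence of orbits $O_n\subseteq E_n$.

Each restriction map $O_{n+1}\to O_n$ is an equivariant map of transitive $\Aut(Y)$-sets, so it is surjective. Hence there is a compatible sequence of classes $e_n\in O_n$. The composites $T\to P_nT\xrightarrow{e_n}P_nY$ lift to a map $T\to\holim_nP_nY\simeq Y$. This map induces an isomorphism on every homotopy group, and so is a homotopy equivalence.
\end{proof}

\end{document}
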